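\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Cp}{\mathrm{Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{\bf Exact asymptotics for dynamical bit sequences at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k(t)$ count the ones, at time $t$, among $k$ independent $p$-biased bits that are resampled at rate one. Khoshnevisan, Levin, and M\'endez-Hern\'andez found the order of magnitude of the probability that $S_k(t)=k-\ell$ for some $t$ in a given set $F$, in two cases: $\ell$ fixed, and $\ell=k/2$ with $p=1/2$. We show that for all $k$, $\ell$, $p$, and $F$, this probability is at most $\P\{S_k(0)=k-\ell\}$ times the expected number of values that an explicit random walk takes on $F$. The two quantities are asymptotically equal whenever either tends to zero. This follows from a Poisson approximation whose worst-case error we determine, up to absolute constants, at every level. We also describe the probability geometrically, and find its exact asymptotics along every sequence of levels when $p$ and a compact set $F\subseteq[0,1]$ are fixed.
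\end{abstract}

\section{Introduction and main results}

Let $p\in(0,1)$ and $q:=1-p$. Start with $k\ge1$ independent bits, each equal to one with probability $p$. Give each bit its own rate-one Poisson clock, and resample the bit whenever its clock rings. The resulting right-continuous stationary process is the \emph{dynamical bit sequence} of Benjamini, H\"aggstr\"om, Peres, and Steif \cite{BHPS}. Let $S_k(t)$ be the sum of the bits at time $t$. For $\ell\in\{0,\ldots,k\}$ and every fixed $t$,
\[
 \beta:=\P\{S_k(t)=k-\ell\}=\binom k\ell p^{k-\ell}q^\ell .
\]
This paper is about the hitting probability
\[
 H=H(F):=\P\{\exists t\in F:\ S_k(t)=k-\ell\}
\]
of a nonrandom, nonempty, bounded set $F\subset\R_+$.

It was shown in \cite{BHPS} that $H([0,1])\asymp kp^k$ when $\ell=0$, where $\asymp$ means that the ratio stays between two positive constants. Khoshnevisan, Levin, and M\'endez-Hern\'andez \cite[Theorem 1.1]{KLM} proved that for fixed $p$, $\ell$, and compact $F$,
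\begin{equation}\label{eq:KLM}
 H(F)\asymp \K_F(1/k)\,k^\ell p^k\qquad\text{as }k\to\infty .
\end{equation}
Here the Kolmogorov capacitance $\K_F(\epsilon)$ is the largest size of an $\epsilon$-separated subset of $F$. They also treated $p=1/2$, $\ell=k/2$, where a different set function appears. Put $\Cp_r(\varnothing):=0$, and otherwise
\[
 \Cp_r(F):=\left[\inf_\mu\iint\min\left(1,\frac1{\sqrt{r|t-s|}}\right)\mu(\d s)\,\mu(\d t)\right]^{-1},
\]
with $\mu$ ranging over finitely supported probability measures on $F$. In that case $H(F)\asymp k^{-1/2}\Cp_k(F)$ for $F\subseteq[0,1]$ \cite[Theorem 3.1]{KLM}. The growth exponents of $\Cp_k(F)$ are Howroyd's $\frac12$-dimensional box-dimension profiles \cite{Howroyd,KX}.

We remove the restrictions on $\ell$ and $p$, and replace $\asymp$ by asymptotic equality. From the level $k-\ell$, the chain $S_k$ steps up and down at the respective rates
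\[
 a:=p\ell\qquad\text{and}\qquad b:=q(k-\ell).
\]
Let $W$ be the continuous-time random walk on $\mathbf Z$, started at $0$, that steps up at rate $a$ and down at rate $b$ from \emph{every} site. Define
\[
 R(F):=\E\,\#\{W(t):t\in F\},\qquad \Lambda=\Lambda(F):=\beta R(F),\qquad
 z:=\frac{k-\ell-kp}{\sqrt{kpq}}.
\]
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\begin{theorem}\label{th:main}
For all $k$, $\ell$, $p$, and $F$, we have $H\le\Lambda$ and
\begin{equation}\label{eq:main}
 \left|\frac{1-\e^{-\Lambda}}{H}-1\right|\le\frac{C}{1+z^2+\log_+(1/\Lambda)} .
\end{equation}
Conversely, for all $k$, $\ell$, and $p$ there is an interval $F\subseteq[0,1]$ for which the left-hand side of \eqref{eq:main} is at least $c/(1+z^2)$.
\end{theorem}

In particular, $c\min(1,\Lambda)\le H\le\min(1,\Lambda)$ always. Moreover, however $k$, $\ell$, $p$, and $F$ vary,
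\begin{equation}\label{eq:rare}
 H\sim\beta R(F)\qquad\text{as soon as either side tends to zero.}
\end{equation}
The approximation $H\sim1-\e^{-\Lambda}$ holds uniformly in $F$ if and only if $|z|\to\infty$.

\begin{remark}
In the setting of \eqref{eq:KLM} the answer is explicit. Let $|F|$ be the Lebesgue measure of the compact set $F$, and let $l_1,l_2,\ldots$ be the lengths of the bounded components of $\R\setminus F$. Set
\begin{equation}\label{eq:M}
 M_F(x):=1+x|F|+\sum_i\left(1-\e^{-xl_i}\right).
\end{equation}
Then $H(F)\sim\beta M_F(qk)$ for fixed $\ell$, and indeed whenever $\ell=o(k)$; see Corollary \ref{co:const}.\qed
\end{remark}

The second theorem describes $R(F)$ geometrically. It involves two time scales $1/r\le1/\lambda$, where
\[
 r:=a+b\qquad\text{and}\qquad\lambda:=\bigl(\sqrt a-\sqrt b\bigr)^2 .
\]
Let $I_j:=[j/\lambda,(j+1)/\lambda)$ for $j\ge0$. If $\lambda=0$, there is just one interval, $I_0:=\R_+$.

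\begin{theorem}\label{th:geom}
For all $k$, $\ell$, $p$, and $F$, and with absolute implied constants,
\[
 R(F)\asymp\sum_j\Cp_r(F\cap I_j)\quad\text{and}\quad
 H(F)\asymp\min\Bigl(1,\ \beta\sum_j\Cp_r(F\cap I_j)\Bigr).
\]
\end{theorem}

The two estimates of \cite{KLM} are the extreme cases $\lambda\asymp r$ and $\lambda=0$. In between, Howroyd's capacity acts below the scale $1/\lambda$, and box counting acts above it.

Some other earlier work is relevant. An analogue of \eqref{eq:KLM} for moderate deviations of Gaussian dynamical walks is in \cite{KLM06}. Benjamini, Pemantle, and Peres \cite{BPP} showed that hitting probabilities of general Markov chains agree with a capacity up to a factor of two. When $F$ is an interval, $H$ is a first-passage probability for the Ehrenfest urn, for which limit laws are known \cite{Bingham,FR}. The form $1-\e^{-\Lambda}$ is the one suggested by Aldous's Poisson clumping heuristic \cite{Aldous}.

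We prove Theorem \ref{th:main} in \S\ref{sec:main} and Theorem \ref{th:geom} in \S\ref{sec:geom}. In \S\ref{sec:app} we compute the constant in \eqref{eq:KLM}, and find all the levels at which the Kolmogorov capacitance $\K_F(1/k)$ gives the right order. In \S\ref{sec:OU} we identify the nonzero limits of $H(F)$ for fixed $p$ and fixed compact $F\subseteq[0,1]$. Together with \eqref{eq:rare}, this gives the exact asymptotics for such $p$ and $F$ along every sequence of levels. If $p$ or $F$ varies while $z$ and $1/\Lambda$ stay bounded, we obtain only the order of $H$, which is then one.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Write
\[
 m:=k-\ell,\quad \delta:=b-a=m-kp,\quad \sigma^2:=kpq=qa+pb,\quad \psi(t):=\frac1{\sqrt{1+rt}} .
\]
Thus $z=\delta/\sigma$. Exchanging zeros and ones exchanges $a$ and $b$, so we may assume $b\ge a$ when convenient. Since $\sigma^2\ge\min(a,b)$ and $\delta^2=\lambda(\sqrt a+\sqrt b)^2$,
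\begin{equation}\label{eq:par}
 \max(\sigma^2,\lambda)\le r\le k,\qquad ab\le\sigma^2r,\qquad \delta^2/2\le r\lambda\le\delta^2 .
\end{equation}
Because $2\sqrt{ab}=r-\lambda$, it follows that
\begin{equation}\label{eq:dich}
 \sigma^2\ge r/16\qquad\text{or}\qquad\lambda\ge r/2 .
\end{equation}
We will also use that
\begin{equation}\label{eq:lam}
 \lambda\ge1/8\qquad\text{if }|z|\ge2 .
\end{equation}
In the first case of \eqref{eq:dich}, this follows from $\lambda\ge z^2\sigma^2/(2r)$. In the second, take $b>a$. Then $b\ge q$ and $b^2\ge\delta^2\ge4\sigma^2\ge4pb$, so that $r\ge b\ge1/2$.

The proof compares the two return probabilities
\[
 u(t):=\P\bigl(S_k(t)=m\mid S_k(0)=m\bigr)\qquad\text{and}\qquad v(t):=\P\{W(t)=0\}.
\]
Put $\theta:=1-\e^{-t}$. As in \cite[Lemma 2.1]{KLM}, we count the ones that have become zeros and the zeros that have become ones. This gives $u(t)=\P\{Y_1=Y_2\}$, where $Y_1$ and $Y_2$ are independent binomials with parameters $(m,q\theta)$ and $(\ell,p\theta)$.

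Both functions have classical spectral representations; cf.\ \cite{KM}. Expand the indicator of $\{S_k=m\}$ in the $p$-biased Fourier--Walsh basis. The part of degree $j$ decorrelates at rate $j$, and the constant part is $\beta$. Hence
\begin{equation}\label{eq:J}
 u(t)=\E\,\e^{-tJ},\qquad\text{where }J\in\{0,\ldots,k\}\text{ and }\P\{J=0\}=\beta .
\end{equation}
With $\mathrm I_0$ the modified Bessel function and $\Theta$ uniform on $[0,\pi]$,
\begin{equation}\label{eq:J0}
 v(t)=\e^{-rt}\,\mathrm I_0\bigl(2t\sqrt{ab}\bigr)=\E\,\e^{-tJ_0},\qquad J_0:=r-2\sqrt{ab}\cos\Theta\ge\lambda .
\end{equation}
Thus $u$ and $v$ are nonincreasing and log-convex. Also $\E J=\E J_0=r$, since $u'(0)=v'(0)=-r$.

\begin{lemma}\label{lem:crude}
We have $\beta\ge c\,\e^{-z^2}\psi(1)$, and
\begin{align}
 c\,\e^{-\lambda t}\psi(t)\le v(t)&\le C\e^{-\lambda t/2}\psi(t)&&(t\ge0),\label{eq:v}\\
 u(t)&\le C\e^{-\lambda t/3}\psi(t)&&(0\le t\le1).\label{eq:u}
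\end{align}
\end{lemma}

\begin{proof}
By Stirling's formula,
\[
 \beta\ge c\,(1+m\ell/k)^{-1/2}\exp\Bigl(-m\log\frac m{kp}-\ell\log\frac\ell{kq}\Bigr).
\]
The exponent is at least $-z^2$ because $\log x\le x-1$. Also $m\ell/k\le\min(m,\ell)\le r$. This proves the first claim. Next, \eqref{eq:v} follows from $\mathrm I_0(x)\asymp\e^x(1+x)^{-1/2}$ and
\begin{equation}\label{eq:prod}
 1+2t\sqrt{ab}\le1+rt\le(1+\lambda t)\bigl(1+2t\sqrt{ab}\bigr).
\end{equation}

For $t\le1$ we claim that $u(t)\le C\e^{-\lambda\theta}(1+\theta\sqrt{ab})^{-1/2}$. If $a=0$, this holds because $u(t)=(1-q\theta)^m$. If $b\ge a>0$, put $\zeta:=\sqrt{b/a}$ and tilt the law of $(Y_1,Y_2)$ by $\zeta^{Y_2-Y_1}$. Then
\[
 u(t)=\E\bigl[\zeta^{Y_2-Y_1}\bigr]\,\tilde\P\{Y_1=Y_2\},\qquad
 \E\bigl[\zeta^{Y_2-Y_1}\bigr]\le\e^{a\theta(\zeta-1)+b\theta(1/\zeta-1)}=\e^{-\lambda\theta}.
\]
Under $\tilde\P$ the two variables are still independent binomials, and $Y_1$ has variance at least $b\theta(1-q\theta)/\zeta\ge\theta\sqrt{ab}/\e$. A binomial law of variance $s^2$ has no atom larger than $C(1+s^2)^{-1/2}$. This proves the claim. Now \eqref{eq:u} follows from $\theta\ge t/2$ and \eqref{eq:prod}.
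\end{proof}

The rest of the argument has three steps. First, we show that the logarithmic derivatives of $u$ and $v$ solve nearly the same Riccati equation. Comparing the two equations gives $u\ge v$, together with sharp bounds on $u/v$. This is in the spirit of Sturm's method and of the Bessel approximation of Jacobi polynomials \cite{Szego}. Second, we bound $u-v-\beta$. Finally, we express $\Lambda-H$ and $1-\e^{-\Lambda}-H$ exactly in terms of these differences.

Define $w:=-u'/u$, $g:=r-w$, and $g_0:=r+v'/v$. Both $g$ and $g_0$ are smooth, vanish at $0$, and take values in $[0,r]$. Bessel's equation reads
\begin{equation}\label{eq:ric0}
 g_0'+g_0^2+\frac{g_0}t=4ab .
\end{equation}

\begin{lemma}\label{lem:ric}
Let $\xi:=4pq\sinh^2(t/2)$. For $t>0$,
\begin{equation}\label{eq:ric}
 g'+g^2+\frac g{\sinh t}=4ab+Q,
\end{equation}
where
\[
 Q:=\sigma^2\Bigl(\e^{-t}+\frac{\theta}{\sinh t}\Bigr)+\Bigl(\xi'+\frac\xi{\sinh t}\Bigr)w+\xi\Bigl(kw-\frac{u''}u\Bigr).
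\]
All three terms of $Q$ are nonnegative, and the last is at most $k\xi w$.
\end{lemma}

\begin{proof}
Let $A:=1-q\theta$ and $B:=1-p\theta$, so that $AB=\e^{-t}(1+\xi)$. Then
\[
 u=A^mB^\ell G(x),\qquad G(x):=\sum_i\binom mi\binom\ell i x^i,\qquad x:=\frac{pq\theta^2}{AB}=\frac\xi{1+\xi}.
\]
Put $D:=x\,\d/\d x$. Comparing coefficients gives $D^2G=x(m-D)(\ell-D)G$, that is,
\[
 D^2G=\xi\,(m\ell G-kDG).
\]
Let $\tau:=\tanh(t/2)$, and define $y=y(t)$ by $DG/G=\tau y$. We have
\[
 D=\tau(1+\xi)\frac{\d}{\d t},\qquad \frac{\tau'}\tau=\frac1{\sinh t},\qquad
 \frac\xi\tau=2pq\sinh t,\qquad \frac\xi{\tau^2}=4pq+\xi .
\]
After division by $\tau^2G$, the equation for $G$ therefore becomes
\begin{equation}\label{eq:y}
 (1+\xi)\Bigl(y'+\frac y{\sinh t}\Bigr)+y\,(y+2\sigma^2\sinh t)=4ab+m\ell\xi .
\end{equation}
Logarithmic differentiation of $u$ gives $y=y_0-(1+\xi)w$, where $y_0:=bB+aA=r-\sigma^2\theta$. Note that $y_0+2\sigma^2\sinh t=r+\sigma^2(\e^t-1)$ and $k(r-\sigma^2)=\delta^2+m\ell$. Consequently,
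\begin{align*}
 2y_0+2\sigma^2\sinh t&=2r+k\xi,\\
 y_0(y_0+2\sigma^2\sinh t)&=r^2+k\xi(r-\sigma^2)=4ab+m\ell\xi+\delta^2(1+\xi).
\end{align*}
Substitute these in \eqref{eq:y} and divide by $1+\xi$:
\[
 y'+\frac y{\sinh t}+\delta^2-(2r+k\xi)w+(1+\xi)w^2=0 .
\]
This is \eqref{eq:ric}, because $y=g-\sigma^2\theta-\xi w$, $\delta^2-2rw+w^2=g^2-4ab$, and $w^2-w'=u''/u$. Finally, by \eqref{eq:J}, $kw-u''/u=\E[J(k-J)\e^{-tJ}]/u$ lies in $[0,kw]$.
\end{proof}

\begin{proposition}\label{pr:ratio}
The ratio $u/v$ is nondecreasing on $\R_+$; in particular, $u\ge v$. For $0<t\le1$ we have $Q(t)\le C\sigma^2(1+\lambda t)$ and
\begin{equation}\label{eq:ratio}
 \frac{c\,\sigma^2t^2}{1+rt}\le\log\frac{u(t)}{v(t)}\le\frac{C\sigma^2t}r\,(1+\lambda t)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi:=g-g_0=(\log(u/v))'$. Subtracting \eqref{eq:ric0} from \eqref{eq:ric} gives
\[
 \phi'+\Bigl(g+g_0+\frac1{\sinh t}\Bigr)\phi=Q^*:=Q+\Bigl(\frac1t-\frac1{\sinh t}\Bigr)g_0\ge\sigma^2\e^{-t}.
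\]
Hence
\begin{equation}\label{eq:phi}
 \phi(t)=\int_0^t\frac{V(s)}{V(t)}\,Q^*(s)\,\d s,\qquad V(t):=\tanh(t/2)\exp\int_0^t(g+g_0).
\end{equation}
This shows that $\phi\ge0$. From now on let $t\le1$. Since $V(s)/V(t)\ge(s/t)\e^{-2r(t-s)}$, we get $\phi(t)\ge c\sigma^2t/(1+rt)$. Integration gives the lower bound in \eqref{eq:ratio}.

By \eqref{eq:ric0}, the positive function $f:=g_0+1/t$ satisfies $f'\ge4ab-f^2$ and $f(0+)=\infty$. So it never falls below $2\sqrt{ab}$. Therefore
\[
 w\le r-g_0\le\lambda+1/t\qquad\text{and}\qquad V'/V\ge f/2\ge\sqrt{ab}.
\]
Use $w\le k$ in the second term of $Q$, and $w\le\lambda+1/t$ in the third. This gives $Q\le C\sigma^2(1+\lambda t)$. The same bound holds for $Q^*$. Indeed, $1/t-1/\sinh t$ is bounded, and by \eqref{eq:ric0}, \eqref{eq:par}, and \eqref{eq:dich},
\[
 g_0\le\min(r,4abt)\le\min(r,4\sigma^2rt)\le C\sigma^2(1+\lambda t).
\]
Now \eqref{eq:phi} yields $\phi(t)\le C\sigma^2(1+\lambda t)\min(t,(ab)^{-1/2})$. Since $r=\lambda+2\sqrt{ab}$, this minimum is at most $(\lambda t+2)/r$. Integration gives the upper bound in \eqref{eq:ratio}.
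\end{proof}

\begin{lemma}\label{lem:rem}
For all $t\ge0$ we have $u(t)-v(t)\le C\e^{z^2}\beta$. If $|z|\ge2$ and $\kappa:=\sigma^2r^{-3/2}$, then $\beta\le C\kappa\,\e^{-c\lambda}$, and for all $t\ge0$,
\begin{equation}\label{eq:chi}
 |u(t)-v(t)-\beta|\le C\chi(t),\qquad \chi(t):=\kappa\bigl(\lambda^{-1/2}\e^{-\lambda t/8}+\e^{-c\lambda-ct}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $u-v\le u\log(u/v)$, the bounds \eqref{eq:u} and \eqref{eq:ratio} give
\begin{equation}\label{eq:short}
 0\le u(t)-v(t)\le\frac{C\sigma^2}r\,t\,\psi(t)\,\e^{-\lambda t/4}\qquad(0\le t\le1).
\end{equation}
This is at most $C\psi(1)$. For $t\ge1$, likewise $u(t)\le u(1)\le C\psi(1)$. The first claim now follows from Lemma \ref{lem:crude}.

Let $|z|\ge2$, so that $r\ge\lambda\ge1/8$. We first show that
\begin{equation}\label{eq:long}
 |u(t)-v(t)-\beta|\le C\kappa\,\e^{-c\lambda-ct}\qquad(t\ge1).
\end{equation}
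Note that $\lambda t\ge\lambda+(t-1)/8$ for such $t$. If $\sigma^2\ge r/16$, then $\psi(1)\le16\kappa$. In this case \eqref{eq:long} follows from Lemma \ref{lem:crude}, because $0\le u(t)-\beta\le\e^{1-t}u(1)$ by \eqref{eq:J}.

Otherwise $\lambda\ge r/2$. Consider the Taylor remainder
\[
 f(x):=\e^{-tx}-\e^{-tr}\bigl(1-t(x-r)\bigr),\qquad 0\le f(x)\le t^2(x-r)^2\bigl(\e^{-tx}+\e^{-tr}\bigr).
\]
As $\E J=\E J_0=r$, we have $u(t)-v(t)=\E f(J)-\E f(J_0)$. Separating the event $\{J=0\}$ gives
\begin{equation}\label{eq:taylor}
 u(t)-v(t)-\beta=\E[f(J);J\ge1]-\E f(J_0)-\beta(1+rt)\e^{-rt}.
\end{equation}
For $0<s\le1$, Lemma \ref{lem:ric} and Proposition \ref{pr:ratio} show that
\[
 \E\bigl[(J-r)^2\e^{-sJ}\bigr]=(g'+g^2)(s)\,u(s)\le(4ab+Q(s))\,u(s)\le C\sigma^2r\,u(s).
\]
Letting $s\downarrow0$ gives $\beta r^2\le\E(J-r)^2\le C\sigma^2r$. Taking $s=1$ gives
\[
 \E\bigl[(J-r)^2\e^{-tJ};J\ge1\bigr]\le C\sigma^2r\,\e^{-t-\lambda/3}.
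\]
Also $\E(J_0-r)^2=2ab\le2\sigma^2r$ and $J_0\ge\lambda$. So \eqref{eq:taylor} is at most $C\sigma^2rt^2(\e^{-t-\lambda/3}+\e^{-\lambda t})$ in absolute value. Since $\sigma^2r\le\kappa(2\lambda)^{5/2}$, this proves \eqref{eq:long}.

At $t=1$, \eqref{eq:short} and \eqref{eq:long} together give $\beta\le C\kappa\,\e^{-c\lambda}$. The right-hand side of \eqref{eq:short} is at most $C\kappa\,t^{1/2}\e^{-\lambda t/4}\le C\kappa\lambda^{-1/2}\e^{-\lambda t/8}$. Hence \eqref{eq:chi} holds for $t\le1$ as well.
\end{proof}

\subsection*{Proof of Theorem \ref{th:main}}

Choose a countable dense subset of $F$ that contains every point of $F$ that is isolated from the right. A right-continuous step function takes the same values on this subset as on $F$. Therefore $H(F)$ and $R(F)$ are well defined, and both are increasing limits along one sequence of finite subsets of $F$.

Suppose now that $F=\{t_1<\cdots<t_n\}$. Write $u_{ij}:=u(t_j-t_i)$ and $v_{ij}:=v(t_j-t_i)$. Let $h_i$ be the probability that $t_i$ is the first time in $F$ at which $S_k=m$. Let $\nu_j$ be the probability that $W$ does not take the value $W(t_j)$ at any later time in $F$. Then $\sum_ih_i=H$ and $\sum_j\nu_j=R(F)$. The classical first-entrance and last-exit decompositions (cf.\ \cite{BPP,Chung}) give
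\begin{equation}\label{eq:dec}
 \sum_{i:\,i\le j}h_iu_{ij}=\beta\quad\text{for each }j,\qquad
 \sum_{j:\,j\ge i}v_{ij}\nu_j=1\quad\text{for each }i .
\end{equation}
The second identity splits according to the last $j$ with $W(t_j)=W(t_i)$. We pair the two identities, although they concern different processes, and obtain
\begin{equation}\label{eq:pair}
 \Lambda=\sum_{i\le j}h_iu_{ij}\nu_j\qquad\text{and}\qquad H=\sum_{i\le j}h_iv_{ij}\nu_j .
\end{equation}

For an interval $I$ of length $T$, put $\nu(I):=\sum_{t_j\in I}\nu_j$. The second identity in \eqref{eq:dec}, used at the first point of $F\cap I$, shows that $\nu(I)\le1/v(T)$. Cutting $I$ into pieces of length at most $1/\lambda$ and using \eqref{eq:v}, we get
\begin{equation}\label{eq:nu}
 \nu(I)\le C(1+\lambda T)\sqrt{1+r\min(T,1/\lambda)} .
\end{equation}
Taking $F\subseteq I$ and passing to the limit shows that $R(I)$ obeys the same bound.

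Below, $\eta:=(1-\e^{-\Lambda})/H-1$.

\begin{proof}[Proof of the upper bounds]
We may assume that $F$ is finite. By \eqref{eq:pair}, Proposition \ref{pr:ratio}, and Lemma \ref{lem:rem},
\[
 0\le\Lambda-H\le C\e^{z^2}\beta\,H\,R(F)=C\e^{z^2}H\Lambda .
\]
Thus $H\le\min(1,\Lambda)$ and $1/H\le1/\Lambda+C\e^{z^2}$. It follows that
\begin{equation}\label{eq:eta1}
 |\eta|\le C\e^{z^2}\min(1,\Lambda).
\end{equation}

Next let $|z|\ge2$. For $0\le j\le n$ define
\[
 \bar H_j:=1-\sum_{i\le j}h_i\qquad\text{and}\qquad f_j:=\exp\Bigl(-\beta\sum_{i>j}\nu_i\Bigr).
\]
By the mean value theorem, $f_j-f_{j-1}=\beta\nu_j\tilde f_j$ for some $\tilde f_j\in[f_{j-1},f_j]$. By \eqref{eq:dec}, $\beta\bar H_j=\sum_{i\le j}h_i(u_{ij}-\beta)$. We sum by parts, and then use this formula and the second identity in \eqref{eq:dec}:
\begin{equation}\label{eq:parts}
\begin{split}
 1-\e^{-\Lambda}-H&=\bar H_nf_n-\bar H_0f_0=\sum_j\beta\bar H_j\nu_j\tilde f_j-\sum_ih_if_{i-1}\\
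 &=\sum_{i\le j}h_i\nu_j\Bigl[(u_{ij}-v_{ij}-\beta)\tilde f_j+v_{ij}(\tilde f_j-f_{i-1})\Bigr].
\end{split}
\end{equation}
Put $T:=t_j-t_i$. By \eqref{eq:v}, \eqref{eq:nu}, and Lemma \ref{lem:rem},
\[
 0\le v_{ij}(\tilde f_j-f_{i-1})\le\beta\,v(T)\,\nu([t_i,t_j])\le C\beta(1+\lambda T)\e^{-\lambda T/2}\le C\chi(T).
\]
In view of \eqref{eq:chi}, the bracket in \eqref{eq:parts} is at most $C\chi(t_j-t_i)$ in absolute value. The function $\chi$ decreases, and an interval of length $1/\lambda$ has $\nu$-mass at most $C\sqrt{r/\lambda}$. So for each $i$,
\begin{align*}
 \sum_{j\ge i}\nu_j\chi(t_j-t_i)&\le C\sqrt{r/\lambda}\,\sum_{N\ge0}\chi(N/\lambda)\\
 &\le C\kappa\sqrt{r/\lambda}\,\bigl(\lambda^{-1/2}+\lambda\e^{-c\lambda}\bigr)\le\frac{C\sigma^2}{r\lambda}\le\frac C{z^2},
\end{align*}
by \eqref{eq:lam} and \eqref{eq:par}. Summing against $h_i$ gives $|\eta|\le C/z^2$.

Together with \eqref{eq:eta1}, this shows that $|\eta|\le C/(1+z^2)$ for every $z$. That proves \eqref{eq:main} when $L:=\log_+(1/\Lambda)\le2z^2$. When $L>2z^2$, \eqref{eq:eta1} gives $|\eta|\le C\e^{-L/2}$, which again implies \eqref{eq:main}.
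\end{proof}

The converse needs a lower bound on $R$. Let $\mu$ be a finite measure on a Borel set $F$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\begin{split}
 \mu(F)^2&=\Bigl(\E\sum_{x\in W(F)}\mu\{t:W(t)=x\}\Bigr)^2\\
 &\le R(F)\iint v(|t-s|)\,\mu(\d s)\,\mu(\d t).
\end{split}
\end{equation}

\begin{proof}[Proof of the converse]
Let $\omega:=1/(1+z^2)$ and $T_0:=1/(1+\lambda)$. Apply \eqref{eq:CS} to Lebesgue measure, and combine it with \eqref{eq:v} and \eqref{eq:nu}. This gives
\begin{equation}\label{eq:Rint}
 R([0,T])\asymp\sqrt{1+rT}\qquad(0<T\le T_0).
\end{equation}
Let $c_1>0$ be a small absolute constant, to be fixed in the first of two cases.

\emph{Case 1: $\Lambda([0,T_0])<c_1\omega$.} If $|z|<2$, then $\lambda\le z^2<4$, and Lemma \ref{lem:crude} and \eqref{eq:Rint} give $\Lambda([0,T_0])\ge c$. So for small $c_1$ we must have $|z|\ge2$. Then $T:=T_0/3\asymp1/\lambda$, by \eqref{eq:lam}.

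Take $F:=[0,3T]$. Apply \eqref{eq:pair} to finer and finer grids in $F$, and in $\Lambda-H$ keep only the terms with $t_i\le T$ and $t_j\ge2T$. In the limit,
\[
 \Lambda(F)-H(F)\ge H([0,T])\,R([0,T])\min_{[T,3T]}(u-v).
\]
By stationarity, $H([0,T])\ge H(F)/3$. By Proposition \ref{pr:ratio}, the minimum is at least $v(3T)\log(u(T)/v(T))$. By \eqref{eq:v} and \eqref{eq:Rint}, $R([0,T])\,v(3T)\ge c$. Therefore \eqref{eq:ratio} and \eqref{eq:par} yield
\[
 \frac\Lambda H-1\ge\frac{c\,\sigma^2T^2}{1+rT}\ge\frac{c\,\sigma^2}{r\lambda}\ge c_2\omega,
\]
where $c_2\in(0,1]$ does not depend on $c_1$. Since $(1-\e^{-\Lambda})/\Lambda\ge1-c_1\omega/2$, we get $\eta\ge c_2\omega/2$ once $c_1\le c_2/2$. This fixes $c_1$.

\emph{Case 2: $\Lambda([0,T_0])\ge c_1\omega$.} Take $F:=[0,\epsilon T_0]$ with $\epsilon\in(0,1)$. By \eqref{eq:Rint}, $\Lambda\ge c\sqrt\epsilon\,\omega$, and so $(1-\e^{-\Lambda})/\Lambda\le\exp(-c\sqrt\epsilon\,\omega)$. On the other hand, \eqref{eq:pair} and Proposition \ref{pr:ratio} give
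\[
 \log\frac\Lambda H\le\log\frac{u(\epsilon T_0)}{v(\epsilon T_0)}\le\frac{C\epsilon\,\sigma^2}{r+r\lambda}\le C\epsilon\,\omega .
\]
For a small enough absolute $\epsilon$, these two bounds imply $\eta\le-c\,\omega$.
\end{proof}

\begin{remark}
The logarithm in \eqref{eq:main} is also of the right order. Fix $p$ and let $|z|\to\infty$. Then $\lambda\ge pqz^2/2$ by \eqref{eq:par}, and $\Lambda([0,1])\le C\e^{-c\lambda}$ by Lemma \ref{lem:rem} and \eqref{eq:nu}. So for the intervals just constructed, $\Lambda\to0$ while $|\eta|\log(1/\Lambda)$ stays bounded away from zero.\qed
\end{remark}

\section{Proof of Theorem \ref{th:geom}}\label{sec:geom}

By Theorem \ref{th:main}, only the estimate of $R(F)$ needs a proof. The kernel in the definition of $\Cp_r$ lies between $\psi(|t-s|)$ and $\sqrt2\,\psi(|t-s|)$. Write
\[
 \langle\mu,\mu'\rangle:=\iint\psi(|t-s|)\,\mu(\d s)\,\mu'(\d t).
\]
This form is positive semidefinite, because $\psi(|t|)$ is a mixture of the positive-definite functions $\e^{-x|t|}$, $x\ge0$.

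\begin{proof}[Proof of the upper bound]
Since $\Cp_r$ is monotone, we may assume that $F$ is finite. Let $I$ be one of the intervals $I_0,I_1,\ldots$, and put $\nu_I:=\sum_{t_i\in I}\nu_i\delta_{t_i}$, where $\delta_t$ is the point mass at $t$. By \eqref{eq:v}, $\psi(t)\le Cv(t)$ when $\lambda t\le1$. So \eqref{eq:dec} gives
\[
 \langle\nu_I,\nu_I\rangle\le C\sum_{t_i\in I}\nu_i\sum_{j\ge i}v_{ij}\nu_j=C\nu(I).
\]
Normalizing $\nu_I$ shows that $\nu(I)\le C\,\Cp_r(F\cap I)$. Now sum over $I$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Put $N_j:=\Cp_r(F\cap I_j)$. Choose a finitely supported measure $\mu_j$ on $F\cap I_j$ with mass $N_j$ and $\langle\mu_j,\mu_j\rangle\le2N_j$. Let $\mu:=\sum_j\mu_j$. If $s\in I_i$ and $t\in I_j$, then $\lambda|t-s|\ge|i-j|-1$. Hence, by \eqref{eq:v} and the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$,
\begin{align*}
 \iint v(|t-s|)\,\mu(\d s)\,\mu(\d t)&\le C\sum_{i,j}\e^{-|i-j|/2}\langle\mu_i,\mu_j\rangle\\
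 &\le C\sum_{i,j}\e^{-|i-j|/2}\sqrt{N_iN_j}\le C\sum_jN_j .
\end{align*}
Applying \eqref{eq:CS} to the support of $\mu$ gives $R(F)\ge c\sum_jN_j$.
\end{proof}

\section{Some applications to large deviations}\label{sec:app}

In this section $p$ is fixed, and implied constants may depend on it. We begin with the sharp form of \eqref{eq:KLM}. Recall $M_F$ from \eqref{eq:M}.

\begin{corollary}\label{co:const}
Fix $T>0$. Uniformly over $0\le\ell\le qk/2$ and nonempty compact $F\subseteq[0,T]$,
\[
 H(F)=\binom k\ell p^{k-\ell}q^\ell\,M_F(qk)\left(1+O\Bigl(\frac{\ell+1}k\Bigr)\right).
\]
\end{corollary}

\begin{proof}
Here $\delta=qk-\ell\ge qk/2$. So $z^2\asymp k$, and $\Lambda\le\beta(1+kT)$ is exponentially small in $k$. Theorem \ref{th:main} gives $H=\beta R(F)(1+O(1/k))$.

Let $F$ be finite. Then $\nu_n=1$. For $j<n$, the event that defines $\nu_j$ requires a jump of $W$ in $(t_j,t_{j+1}]$. It occurs if there is such a jump and $W$ never returns to $W(t_j)$ afterwards. The jump chain escapes from its starting point with probability $\delta/r$. Thus
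\[
 \frac\delta r\bigl(1-\e^{-r(t_{j+1}-t_j)}\bigr)\le\nu_j\le1-\e^{-r(t_{j+1}-t_j)},
\]
and consequently
\begin{equation}\label{eq:RM}
 (\delta/r)\,M_F(r)\le R(F)\le M_F(r).
\end{equation}
For every compact $F$ we have $|F+[0,s]|=s+|F|+\sum_i\min(l_i,s)$, and therefore
\begin{equation}\label{eq:Lap}
 M_F(x)=x^2\int_0^\infty\bigl|F+[0,s]\bigr|\,\e^{-xs}\,\d s .
\end{equation}
By monotone convergence, \eqref{eq:RM} extends to compact sets. Finally, both $\delta/r$ and $r/(qk)$ are $1+O(\ell/k)$. Since $M_F(x)$ is nondecreasing and $M_F(x)/x$ is nonincreasing, the same is true of $M_F(r)/M_F(qk)$.
\end{proof}

The next result says that $p^{-k}H(F)$ is asymptotic to a multiple of a power of $k$ precisely when $F$ is Minkowski measurable.

\begin{corollary}
Fix $\ell\ge0$, a nonempty compact set $F$, $\alpha\in[0,1]$, and $\mathcal M\in(0,\infty)$. Then
\[
 H(F)\sim\frac{\mathcal M\,\Gamma(2-\alpha)\,q^{\ell+\alpha}}{\ell!\,p^\ell}\,k^{\ell+\alpha}p^k\qquad(k\to\infty)
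\]
if and only if $|F+[0,s]|\sim\mathcal Ms^{1-\alpha}$ as $s\downarrow0$.
\end{corollary}

\begin{proof}
By Corollary \ref{co:const} and the monotonicity of $M_F$, the first statement is equivalent to $M_F(x)\sim\mathcal M\,\Gamma(2-\alpha)x^\alpha$ as $x\to\infty$. Karamata's theorem \cite[\S XIII.5]{Feller} says that, for nondecreasing $f\ge0$ with a finite Laplace transform and for $\rho\ge0$, one has $f(s)\sim\mathcal Ms^\rho$ at zero if and only if $x\int_0^\infty f(s)\e^{-xs}\,\d s\sim\mathcal M\,\Gamma(1+\rho)x^{-\rho}$ at infinity. Apply this to \eqref{eq:Lap}.
\end{proof}

We can also say exactly how far the form of \eqref{eq:KLM} extends.

\begin{corollary}
Let $\ell=\ell_k$ depend on $k$. The estimate $H(F)\asymp\K_F(1/k)\,\beta$ holds as $k\to\infty$ for every nonempty compact $F\subseteq[0,1]$ if and only if $\liminf_{k\to\infty}|\ell_k/k-q|>0$.
\end{corollary}

\begin{proof}
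Recall that $\delta=qk-\ell_k$. If $|\delta|\asymp k$, then $\lambda\asymp r\asymp k$ by \eqref{eq:par}, and $\beta$ is exponentially small. Each nonempty $F\cap I_j$ has capacity between $1$ and $\sqrt{r/\lambda}$. The number of such $j$ is comparable to $\K_F(1/k)$. So Theorem \ref{th:geom} gives the estimate.

Conversely, \eqref{eq:nu} and \eqref{eq:par} give $R([0,1])\le C(\sqrt k+|\delta|)$. If $\delta=o(k)$ along a subsequence, then $H([0,1])\le\beta R([0,1])=o(k\beta)$ along it.
\end{proof}

\section{A limit theorem for central levels}\label{sec:OU}

It remains to identify the nonzero limits of $H(F)$. Let $U$ be the stationary Ornstein--Uhlenbeck process with mean zero and covariance $\e^{-|t-s|}$. For fixed $p$, the invariance principle of \cite[Theorem 1.4]{KLM06} implies that $U_k:=(S_k-kp)/\sigma$ converges weakly to $U$ in the Skorohod space $D[0,1]$. Weak convergence alone does not show that $S_k$ hits one prescribed level during a thin set of times, so an additional argument is needed.

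\begin{theorem}\label{th:OU}
Fix $p$ and a nonempty compact set $F\subseteq[0,1]$. Let $k\to\infty$, with $\ell$ varying in such a way that $z\to x\in[-\infty,\infty]$. Then
\[
 H(F)\to\P\{\exists t\in F:\ U(t)=x\}.
\]
If this limit is zero, then $H(F)\sim\beta R(F)$.
\end{theorem}

\begin{remark}
Every sequence of levels has a subsequence along which $z$ converges in $[-\infty,\infty]$. The case $p=1/2$, $\ell=k/2$ sharpens Theorems 1.2 and 3.1 of \cite{KLM} for compact sets. Either $H(F)$ tends to the positive probability that $U$ has a zero in $F$, or $H(F)\sim\sqrt{2/(\pi k)}\,R(F)$, where $W$ is the simple symmetric walk of total rate $k/2$.\qed
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:OU}]
The last assertion is \eqref{eq:rare}. If $|x|=\infty$, then $H(F)\to0$ because $\sup_{[0,1]}|U_k|$ is tight. So let $x$ be finite. By weak convergence,
\[
 \limsup H(F)\le\P\Bigl\{\min_F|U-x|\le\epsilon\Bigr\}\qquad\text{for all }\epsilon>0 .
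\]
Letting $\epsilon\downarrow0$ gives the upper bound.

For the lower bound, let $\varphi$ be the standard normal density and $\gamma_t(x,y)$ the transition density of $U$. Let $\mu$ be the defective law of the last time in $F$ at which $U=x$. It has no atoms, and $\mu(F)$ is the claimed limit. Fix $s\in[0,1]$. Apply the strong Markov property to the time reversal of $U$, which has the same law as $U$. On the event that the last time exists and exceeds $s$, the variable $U(s)$ has the density $y\mapsto\int_{t>s}\gamma_{t-s}(x,y)\,\mu(\d t)$. This is at most $\varphi(y)$ for almost every $y$. By Fatou's lemma,
\begin{equation}\label{eq:pot}
 \int_{t>s}\gamma_{t-s}(x,x)\,\mu(\d t)\le\varphi(x).
\end{equation}
In particular, $\int_{t>s}(t-s)^{-1/2}\mu(\d t)<\infty$ for every $s$. Given $\epsilon>0$, Egorov's theorem provides $t_0\in(0,1)$ and a compact set $G\subseteq F$ such that $\mu(G)\ge\mu(F)-\epsilon$ and
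\begin{equation}\label{eq:Eg}
 \int_{(s,s+t_0]}(t-s)^{-1/2}\,\mu(\d t)\le\epsilon\qquad\text{for all }s\in G .
\end{equation}

For fixed $t>0$, the variable $Y_1-Y_2$ of \S\ref{sec:main} has mean $\sigma z\theta$ and variance $\sim\sigma^2(1-\e^{-2t})$. The local limit theorem for sums of independent Bernoulli variables gives $\sigma u(t)\to\gamma_t(x,x)$, and also $\sigma\beta\to\varphi(x)$. The first convergence is uniform on $[t_0,1]$, because $u$ is monotone and the limit is continuous. On $(0,t_0]$ we have $\sigma u(t)\le Ct^{-1/2}$, by \eqref{eq:u} and \eqref{eq:par}. Hence \eqref{eq:pot} and \eqref{eq:Eg} imply that for all large $k$,
\[
 \sup_{s\in G}\int_{t\ge s}\sigma u(t-s)\,\mu(\d t)\le\varphi(x)+C\epsilon .
\]
Now apply the strong Markov property of $S_k$ at the first time in $G$ at which $S_k=m$:
\[
 \sigma\beta\,\mu(G)=\sigma\,\E\,\mu\{t\in G:S_k(t)=m\}\le H(F)\,(\varphi(x)+C\epsilon).
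\]
Let $k\to\infty$ and then $\epsilon\downarrow0$ to conclude that $\liminf H(F)\ge\mu(F)$.
\end{proof}

\end{document}
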